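# MARTINGALE APPROXIMATIONS UNDER TWO-SIDED CONDITIONS

Claude

*Autonomous unpublished manuscript*

Let $S_n=g(W_1)+\cdots+g(W_n)$ be a centered, square integrable additive functional of a stationary, ergodic Markov chain with transition operator $Q$, and let $V_n=I+Q+\cdots+Q^{n-1}$. Zhao and Woodroofe used the plus norm, $\|g\|_+^2=\limsup E(S_n^2)/n$, to decide when $S_n$ is within $o(\sqrt n)$ in $L^2$ of a martingale with stationary increments in the filtration of the chain. Here the martingale is allowed its own filtration. A necessary and sufficient condition for such an approximation is found, and the plus norm condition is weakened: it is enough that $g$ be a plus norm limit of functions $f$ with $\sum n^{-2}\|V_nf\|\,\|V_n^*f\|<\infty$. As a consequence, solvability of both fractional Poisson equations implies the conditional central limit theorem for every chain, and three problems of Peligrad have affirmative answers. Examples show that the series condition is sharp for every pair of bounded, slowly varying rates, and that the filtration of the chain cannot be retained.

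## 1. Introduction.

Throughout, $W_k$, $k\in\mathbb Z$, is a stationary, ergodic Markov chain on a measurable space, with marginal distribution $\pi$ and transition operator $Q$. It is realized as a coordinate process, with shift $\theta$, and $\mathcal F_n=\sigma\{W_k:k\le n\}$ and $\mathcal G_n=\sigma\{W_k:k\ge n\}$. No irreducibility or aperiodicity is assumed. A star on an operator denotes its adjoint in $L^2(\pi)$, $\|\cdot\|$ is an $L^2$ norm, and $C$ is a constant that may change from line to line. For $g$ in $L_0^2(\pi)$, the square integrable functions with mean $0$, let

$$S_n=S_n(g)=\sum_{k=1}^n g(W_k),\qquad V_n=\sum_{k=0}^{n-1}Q^k,\qquad \|g\|_+=\limsup_{n\to\infty}\frac{\|S_n(g)\|}{\sqrt n}.$$

The problem is to find a square integrable martingale $M_n=d_1+\cdots+d_n$, with stationary increments, for which

$$\|S_n-M_n\|=o(\sqrt n).\tag{1}$$

Call the approximation *adapted* if $M_n$ is a martingale with respect to $\mathcal F_n$. Call it *free* if it is only required that $(W_k,d_k)$, $k\in\mathbb Z$, be stationary, possibly on an enlarged probability space, and that $E(d_k|d_{k-1},d_{k-2},\ldots)=0$. Either kind gives the central limit theorem, with convergence of variances. An adapted approximation also gives the *conditional central limit theorem* (CCLT): $E(S_n^2)/n\to\kappa^2<\infty$, and the conditional distribution of $S_n/\sqrt n$ given $W_0$ converges weakly to $N(0,\kappa^2)$ in probability.

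Zhao and Woodroofe ([20], Theorem 2) proved that there is an adapted approximation iff

$$\|V_ng\|=o(\sqrt n)\tag{2}$$

and

$$\lim_{m\to\infty}\frac1m\sum_{k=1}^m\|Q^kg\|_+^2=0.\tag{3}$$

Gordin and Peligrad [7] and Peligrad [13] showed that (2) may be omitted and that the average may be moved inside the norm. Another criterion is in [3].

The main result of this paper replaces (3) by a strictly weaker condition. Let $\mathcal C$ be the class of $f\in L_0^2(\pi)$ for which

$$\sum_{n=1}^\infty\frac{\|V_nf\|\,\|V_n^*f\|}{n^2}<\infty.\tag{4}$$

In Section 4 it is shown that if

$$\inf_{f\in\mathcal C}\|g-f\|_+=0,\tag{5}$$

then $g$ admits a free approximation with i.i.d. normal increments, and that the CCLT then holds iff (2) does. Condition (3) implies (5), because $g-Q^kg\in\mathcal C$ for every $k$. Since (3) is necessary for an adapted approximation, any such extension has to give up the filtration of the chain. That the filtration can matter was shown by Queffélec and Volný [16].

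Condition (4) contains that of Maxwell and Woodroofe [11], $\sum n^{-3/2}\|V_nf\|<\infty$. It also contains the conditions of Kipnis and Varadhan [9] for reversible chains and of Gordin and Lifšic [6] for normal ones; see also [4]. Seeking to remove normality, Peligrad ([14], Section 2) asked whether the central limit theorem follows from any one of

$$\sum_{n=1}^\infty\frac{\|V_ng\|^2+\|V_n^*g\|^2}{n^2}<\infty,\tag{6}$$

$$g\in\sqrt{I-Q}\,L^2(\pi)\cap\sqrt{I-Q^*}\,L^2(\pi),\tag{7}$$

$$\sum_{n=1}^\infty\big(\|Q^ng\|^2+\|Q^{*n}g\|^2\big)<\infty.\tag{8}$$

Convergence of $E(S_n^2)/n$ was known under (7) from Derriennic and Lin [5]. Peligrad proved it under (6), along with asymptotic normality of $[S_n-E(S_n|W_0,W_n)]/\sqrt n$ for totally ergodic chains. A dyadic form of the series (4) appears in her variance bound. For co-isometries, (7) gives an adapted approximation by [20], Proposition 3. All three questions are answered affirmatively in Section 5.

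Section 6 shows that the results are sharp. For example, if $p,q\ge0$, then the bounds $\|V_ng\|=O(\sqrt n/\log^pn)$ and $\|V_n^*g\|=O(\sqrt n/\log^qn)$ guarantee the central limit theorem exactly when $p+q>1$. By comparison, [11] requires $p>1$ or, after time reversal, $q>1$. Free approximations are characterized in Section 3, and three lemmas are collected in Section 2.

## 2. Preliminaries.

By the Markov property,

$$E(S_n|\mathcal F_0)=QV_ng(W_0),\qquad E(S_n|\mathcal F_1)=V_ng(W_1),\qquad E(S_n|\mathcal G_n)=V_n^*g(W_n).\tag{9}$$

So $\|V_ng\|$ and $\|V_n^*g\|$ are at most $\|S_n\|$. If $f$ satisfies the condition of [11], then $\|S_n(f)\|=O(\sqrt n)$ by that paper, and so $f\in\mathcal C$. This applies to $f=g-Q^kg$, for which $V_nf=(I-Q^n)V_kg$ is bounded in $n$. Thus (3) implies (5).

Next, $V_{p+q}=V_p+Q^pV_q=V_q+Q^qV_p$. So the sequences $u_n=\|V_nf\|$ and $u_n=\|V_n^*f\|$ have the *triangle property*: each of $u_p,u_q,u_{p+q}$ is at most the sum of the other two. The first lemma extends a counting argument of [15] from one sequence to two.

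LEMMA 1. *If nonnegative sequences $u_n$ and $v_n$ have the triangle property, then*

$$\frac{u_nv_n}{n}\le675\sum_{n\le j<5n}\frac{u_jv_j}{j^2}.$$

PROOF. Call $j$ good if $u_j\ge u_n/3$ and $v_j\ge v_n/3$. Suppose that neither $i$ nor $i+n$ is good. Since $u_n\le u_i+u_{i+n}$ and $v_n\le v_i+v_{i+n}$, these two integers may be labeled $p$ and $q$ so that

$$u_p<\tfrac13u_n,\qquad u_q>\tfrac23u_n,\qquad v_q<\tfrac13v_n,\qquad v_p>\tfrac23v_n.$$

Then $p+q=2i+n$ is good. Thus one of $i$, $i+n$, $2i+n$ is always good. Taking $n\le i<2n$ produces at least $n/3$ good integers in $[n,5n)$, and each contributes at least $u_nv_n/(225n^2)$ to the sum. □

Two distances from normality are needed. Fix $\kappa\ge0$. The first is defined by

$$\rho_n(\kappa)^2=\sup_{N\ge1}\ \inf\ \frac1N\sum_{j=1}^N\Big\|\frac{S_{jn}-S_{(j-1)n}}{\sqrt n}-\kappa Z_j\Big\|^2,\tag{10}$$

where the infimum, which is attained, is over couplings with i.i.d. standard normal $Z_1,\ldots,Z_N$. This is the quadratic form of Ornstein's distance [8] between the block sums and white noise.

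For the second, let $Y\in L^2$ have conditional distribution function $F$ given a $\sigma$-field $\mathcal A$, let $\Phi$ be the standard normal distribution function, and let

$$\delta(Y|\mathcal A)^2=E\int_0^1[F^{-1}(u)-\kappa\Phi^{-1}(u)]^2\,du.$$

If $U$ is an independent uniform variable, then the quantile transform

$$Z=\Phi^{-1}\big[(1-U)F(Y-)+UF(Y)\big]$$

is standard normal and independent of $\mathcal A$, and $\|Y-\kappa Z\|=\delta(Y|\mathcal A)$. No other standard normal variable independent of $\mathcal A$ does better, because monotone couplings minimize mean square distance. In particular,

$$|\delta(Y|\mathcal A)-\delta(Y'|\mathcal A)|\le\|Y-Y'\|.\tag{11}$$

Conditional distributions converge weakly in probability iff their quantile functions converge in measure on $\Omega\times(0,1)$. Also, $L^2$ convergence is equivalent to convergence in measure together with convergence of norms. So $\delta(Y_k|\mathcal A_k)\to0$ iff $E(Y_k^2)\to\kappa^2$ and the conditional distributions converge to $N(0,\kappa^2)$ in probability. With

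$$\delta_n=\delta(S_n/\sqrt n\,|\,\mathcal F_0),\qquad \delta_n^*=\delta(S_n/\sqrt n\,|\,\mathcal G_n),$$

the CCLT is therefore the statement that $\delta_n\to0$ for some $\kappa$.

LEMMA 2. *For each $n$ there are i.i.d. standard normal $Z_1,Z_2,\ldots$, independent of $\mathcal F_0$, for which every norm in (10) equals $\delta_n$. Moreover, $\rho_n(\kappa)\le\min(\delta_n,\delta_n^*)$. Ergodicity is not required.*

PROOF. Let $Z_j$ be the quantile transform of the $j$th normalized block sum given $\mathcal F_{(j-1)n}$, formed with a new uniform variable $U_j$. Then $Z_j$ is independent of $\mathcal F_{(j-1)n}\vee\sigma(U_1,\ldots,U_{j-1})$, and $Z_1,\ldots,Z_{j-1}$ are measurable with respect to this $\sigma$-field. This proves the first assertion and the bound by $\delta_n$. For the bound by $\delta_n^*$, condition on $\mathcal G_{jn}$ and proceed from $j=N$ down to $j=1$. □

The last lemma is a standard conditional form of the martingale central limit theorem.

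LEMMA 3. *For each $k$, let $T_{k,1},\ldots,T_{k,N_k}$ be martingale differences with respect to $\mathcal A_{k,0}\subseteq\cdots\subseteq\mathcal A_{k,N_k}$, where $N_k\to\infty$. If the $T_{k,j}^2$ are uniformly integrable and $N_k^{-1}\sum_jT_{k,j}^2\to\kappa^2$ in $L^1$, then $\delta(N_k^{-1/2}\sum_jT_{k,j}\,|\,\mathcal A_{k,0})\to0$.*

PROOF. Uniform integrability gives $E(\max_jT_{k,j}^2)/N_k\to0$. Together with convergence of the sums of squares, this implies that the normalized sums converge in distribution to $N(0,\kappa^2)$, by McLeish [12]. Both hypotheses, and the martingale property, persist under $P(\cdot|A_k)$ if $A_k\in\mathcal A_{k,0}$ and $P(A_k)$ is bounded away from $0$ along a subsequence. Apply this to the events on which the conditional distribution function, at a continuity point of the limit, is too large by $\varepsilon$, or too small by $\varepsilon$. It follows that the probabilities of these events tend to $0$. The second moments converge by assumption. □

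## 3. Free approximations.

The coupling in (10) may depend on $n$, while (1) requires a single stationary coupling that works for all $n$. The next theorem shows that the two requirements are equivalent. Its proof passes from coarse blocks to fine ones, as in [10], and uses Talagrand's inequality [17]: if a distribution $F$ on the line has relative entropy $D$ with respect to $\Phi$, then

$$\int_0^1[F^{-1}(u)-\Phi^{-1}(u)]^2\,du\le2D.\tag{12}$$

The use of (12) one coordinate at a time is also from [17].

THEOREM 1. *For $g\in L_0^2(\pi)$, the following are equivalent:*

(a) *There is a free approximation.*

(b) *$\rho_n(\kappa)\to0$ for some $\kappa\ge0$.*

(c) *$\rho_{B^k}(\kappa)\to0$ for some $\kappa\ge0$ and some integer $B\ge2$.*

(d) *There is a free approximation with i.i.d. $N(0,\kappa^2)$ increments, for some $\kappa\ge0$.*

PROOF. Clearly (b) implies (c), and (d) implies (a).

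Suppose (a), and let $\Lambda$ be the $L^1$ limit of $(d_1^2+\cdots+d_n^2)/n$. Any $A\in\sigma(\Lambda)$ is shift invariant and agrees, up to a null set, with an event in $\sigma(d_j:j\le0)$. So $E(M_n^2;A)=nE(\Lambda;A)$. Averaging over shifts and using the ergodicity of the chain gives $E(S_n^2;A)=P(A)E(S_n^2)$. Since $\|S_n^2-M_n^2\|_1=o(n)$, it follows that $E(\Lambda;A)=P(A)E(\Lambda)$, so $\Lambda$ is a constant $\kappa^2$. By Lemmas 3 and 2, applied to the chain $(\ldots,d_{k-1},d_k)$, the distance (10) computed for $M$ tends to $0$. The distance for $S$ exceeds it by at most $\|S_n-M_n\|/\sqrt n$. This proves (b).

Now suppose (c), and write $n_k=B^k$. If $\kappa=0$, then $\|S_{n_k}\|=o(\sqrt{n_k})$, and expanding $n$ in base $B$ gives (1) with $M_n=0$. Otherwise rescale so that $\kappa=1$, and write $\rho_n=\rho_n(1)$. Let $t_0=1$, and let $t_{k+1}$ be the larger of $B^{-1/8}t_k$ and $\min(1,\sup_{j>k}\rho_{n_j})^{1/3}$. Then

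$$t_k\downarrow0,\qquad t_{k+1}\ge B^{-1/8}t_k,\qquad \rho_{n_k}\le Ct_k^3.\tag{13}$$

Fix $K$; no constant below depends on it. Let $X=(g(W_1),\ldots,g(W_{n_K}))$. For $0\le k\le K$, divide $\{1,\ldots,n_K\}$ into $N_k=B^{K-k}$ consecutive blocks of length $n_k$, and let $P_k$ be the orthogonal projection onto the vectors that are constant on these blocks. Let $P_{K+1}=0$ and $\Delta_k=P_k-P_{k+1}$. The squared Euclidean norm $|P_kx|^2$ is the sum of the squared block sums of $x$, divided by $n_k$. So $E|P_kX|^2\le CN_k$. With $\zeta$ an independent standard normal vector, let

$$\tilde X=\sum_{l=0}^K\Delta_l\Big(\sqrt{1-t_l^2}\,X+t_l\zeta\Big).$$

Then

$$E|P_k(X-\tilde X)|^2\le C\sum_{l\ge k}t_l^2N_l\le CN_kt_k.\tag{14}$$

Let $D_k$ be the relative entropy of the law of $P_k\tilde X$ with respect to the standard normal law on the range of $P_k$. To bound it, use (10) to find a standard normal vector $G$ in that range with $E|P_kX-G|^2\le N_k\rho_{n_k}^2$, and take $\zeta$ independent of $(X,G)$. The vector

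$$\tilde G=\sum_{l\ge k}\Delta_l\Big(\sqrt{1-t_l^2}\,G+t_l\zeta\Big)$$

is again standard normal in the range of $P_k$. Given $(X,G)$, both $P_k\tilde X$ and $\tilde G$ are normal with covariance $\sum_{l\ge k}t_l^2\Delta_l$. Also, for $l\ge k$,

$$E|\Delta_l(X-G)|^2\le\min(N_k\rho_{n_k}^2,\,CN_l)\le CN_k\rho_{n_k}B^{-(l-k)/2}.$$

The joint convexity of relative entropy and (13) now give

$$D_k\le\frac12\sum_{l\ge k}t_l^{-2}E|\Delta_l(X-G)|^2\le CN_kt_k\sum_{l\ge k}B^{-(l-k)/4}\le CN_kt_k.$$

Choose an orthonormal basis whose first $N_k$ members span the range of $P_k$, for every $k$. In this basis, replace each coordinate of $\tilde X$ by its quantile transform given the preceding coordinates. The result is a standard normal vector $Z$. By (12) and the chain rule for relative entropy, $E|P_k(\tilde X-Z)|^2\le2D_k$ for every $k$. Return to the original coordinates, and let $e_I=\sum_{i\in I}(X_i-Z_i)$. With (14), we obtain

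$$\frac1{N_k}\sum_{I}E(e_I^2)\le Cn_kt_k,\qquad 0\le k\le K,\tag{15}$$

where the sum is over the blocks of length $n_k$.

It remains to make the coupling stationary. Let $\tau$ be independent and uniform on $\{0,\ldots,n_K-1\}$, and let $n<n_K$. If $\tau+n\le n_K$, then $\{\tau+1,\ldots,\tau+n\}$ is the disjoint union of the maximal blocks that it contains, and at most $2B$ of these have any one length. A given block of length $n_k$ is maximal for at most $2n_{k+1}$ values of $\tau$, since its parent must contain $\tau$ or $\tau+n+1$. By (15) and the Schwarz inequality, the blocks of length $n_k$ contribute at most $Cn_kt_k$ in mean square. Hence

$$\Big\|\mathbf 1_{\{\tau+n\le n_K\}}\sum_{i=1}^n(X_{\tau+i}-Z_{\tau+i})\Big\|\le C\sum_{k:\,n_k\le n}\sqrt{n_kt_k}.\tag{16}$$

The right side is $o(\sqrt n)$ and does not depend on $K$.

Extend $X$ and $Z$ by zeros. The laws of $(X_{\tau+i},Z_{\tau+i})_{i\in\mathbb Z}$ are tight as $K\to\infty$. Any limit point is stationary, its first component has the law of $(g(W_i))$, and its second is i.i.d. standard normal. By Fatou's lemma it satisfies (16) without the indicator. Finally, given the chain, draw $(d_i)$ from the conditional law of the second component given that the first equals $(g(W_i))$. Then $(W_i,d_i)$ is stationary and (1) holds. □

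COROLLARY 1. *If the CCLT holds, then there is a free approximation.*

PROOF. By Lemma 2, $\rho_n(\kappa)\le\delta_n\to0$. □

The corresponding statement for adapted approximations is false, by Example 6 of [20].

## 4. The plus norm.

In this section it is shown that (5) implies condition (c) of Theorem 1. The difficulty is the uniform integrability of $S_n^2/n$. To obtain it, a block sum is truncated once, and longer blocks are then built from it with a recentering at both endpoints at every stage. The resulting variables stay close to the normalized sums and have bounded fourth moments.

From now on, $B=2^{18}$ and $n_k=B^k$. Let $\mathcal H_k$ be the space of square integrable functions of $W_0,\ldots,W_{n_k}$. For $Y\in\mathcal H_k$, write $Y^{(j)}=Y\circ\theta^{jn_k}$ and

$$L_kY=E(Y|W_0),\qquad R_kY=E(Y|W_{n_k}),$$

$$J_kY=\frac1{\sqrt B}\sum_{j=0}^{B-1}Y^{(j)},\qquad A_{k,N}Y=\frac1N\sum_{j=0}^{N-1}Y^{(j)}.$$

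The averages $A_{k,N}$ are also applied to integrable variables. By the Markov property, $L_kY=E(Y|\mathcal F_0)$ and $R_kY=E(Y|\mathcal G_{n_k})$. The normalized sums $s_k(f)=S_{n_k}(f)/\sqrt{n_k}$ satisfy $s_{k+1}(f)=J_ks_k(f)$.

Fix $f\in\mathcal C$, and let $\alpha_k=\|R_ks_k(f)\|$ and $\beta_k=\|L_ks_k(f)\|$. By (9) and Lemma 1,

$$\sum_{k=0}^\infty\alpha_k\beta_k<\infty.\tag{17}$$

With the convention $0/0=0$, define

$$\Pi_k=\begin{cases}(I-L_k)\big(I-\frac{\beta_k}{\alpha_k}R_k\big),&\text{if }\beta_k\le\alpha_k,\\[4pt] (I-R_k)\big(I-\frac{\alpha_k}{\beta_k}L_k\big),&\text{if }\beta_k>\alpha_k.\end{cases}$$

Finally, call a sequence $Y_k\in\mathcal H_k$, $k\ge m$, *regular* if the $Y_k^2$ are uniformly integrable and there is a $\Lambda\in L^1$ for which

$$\lim_{N\to\infty}\limsup_{k\to\infty}\|A_{k,N}(Y_k^2)-\Lambda\|_1=0.\tag{18}$$

The theorem rests on two lemmas, which are proved at the end of the section.

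LEMMA 4. *For every $Y\in\mathcal H_k$,*

$$\|s_{k+1}(f)-J_k\Pi_kY\|^2\le\|s_k(f)-Y\|^2+B^2\alpha_k\beta_k.$$

LEMMA 5. *Let $Y_m\in\mathcal H_m$ be bounded, and let $Y_{k+1}=J_k\Pi_kY_k$ for $k\ge m$. Then $\sup_kE(Y_k^4)<\infty$, and the sequence is regular.*

THEOREM 2. *If $g\in L_0^2(\pi)$ satisfies (5), then $g$ admits a free approximation with i.i.d. $N(0,\kappa^2)$ increments, for some $\kappa\ge0$. In particular, $E(S_n^2)/n\to\kappa^2$ and $S_n/\sqrt n$ converges in distribution to $N(0,\kappa^2)$. Moreover, the CCLT holds iff (2) does.*

PROOF. Write $s_k=s_k(g)$. Given $0<\varepsilon<1$, choose $f\in\mathcal C$ with $\|g-f\|_+<\varepsilon$. Then choose $m$ with $B^2\sum_{k\ge m}\alpha_k\beta_k<\varepsilon^2$, and a bounded $Y_m\in\mathcal H_m$ with $\|s_m(f)-Y_m\|<\varepsilon$. Lemmas 4 and 5 provide a regular sequence with

$$\limsup_{k\to\infty}\|s_k-Y_k\|\le3\varepsilon.$$

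It follows that $\sup_k\|s_k\|<\infty$, and that $\limsup_k\|s_k^2-Y_k^2\|_1\le C\varepsilon$ with $C$ independent of $\varepsilon$. So the $s_k^2$ are uniformly integrable. Since $A_{k,N}$ is a contraction of $L^1$, the limits in (18) that correspond to different $\varepsilon$ are Cauchy in $L^1$ as $\varepsilon\to0$. Hence $s_k$ is regular, with limit $\Lambda$, say. Next, $\|s_k\circ\theta-s_k\|\le2\|g\|/\sqrt{n_k}\to0$, and so (18) implies $\Lambda\circ\theta=\Lambda$. By ergodicity, $\Lambda$ is a constant $\kappa^2$.

Let $\mu_k=\min(\|L_ks_k\|,\|R_ks_k\|)$. For $f$ as above,

$$\mu_k\le\sqrt{\alpha_k\beta_k}+\|s_k(g-f)\|,$$

and therefore $\mu_k\to0$. Let $T_k$ be $s_k-L_ks_k$ or $s_k-R_ks_k$, chosen so that $\|s_k-T_k\|=\mu_k$. Then $T_k$ is regular with the same limit $\kappa^2$. Let $l=l(K)\to\infty$ so slowly that, with $k=K-l$ and $N=B^l$,

$$k\to\infty,\qquad \sqrt N\mu_k\to0,\qquad \|A_{k,N}(T_k^2)-\kappa^2\|_1\to0$$

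as $K\to\infty$. Then

$$\Big\|s_K-\frac1{\sqrt N}\sum_{j=0}^{N-1}T_k^{(j)}\Big\|\le\sqrt N\mu_k\to0.$$

The $T_k^{(j)}$ are martingale differences, either in their natural order with initial $\sigma$-field $\mathcal F_0$, or in reverse order with initial $\sigma$-field $\mathcal G_{n_K}$. By Lemma 3 and (11), $\min(\delta_{n_K},\delta_{n_K}^*)\to0$. So $\rho_{n_K}(\kappa)\to0$ by Lemma 2, and Theorem 1 gives the approximation.

If (2) holds, then $\|L_ks_k\|\to0$. The same argument, with $\mu_k=\|L_ks_k\|$ and $T_k=s_k-L_ks_k$, shows that $\delta_{n_K}\to0$. To treat general $n$, fix $l$ and choose $k$ so that $N=\lfloor n/n_k\rfloor$ lies in $[B^l,B^{l+1})$. Compare $S_n/\sqrt n$ with $\kappa(Z_1+\cdots+Z_N)/\sqrt N$, where the $Z_j$ are those of Lemma 2 for blocks of length $n_k$. Since $\|S_r\|\le C\sqrt r$ for all $r$,

$$\delta_n\le\sqrt N\,\delta_{n_k}+\frac C{\sqrt N}.$$

Letting $n\to\infty$ and then $l\to\infty$ gives the CCLT. Conversely, $\|QV_ng\|\le\sqrt n\,\delta_n$ by (9), and $\|V_ng-QV_ng\|\le2\|g\|$, so the CCLT implies (2). □

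PROOF OF LEMMA 4. Omit the subscript $k$, and write $s=s_k(f)$. If $T\in\mathcal H$ and $i<j$, then conditioning first on $\mathcal F_{jn_k}$ and then on $\mathcal G_{(i+1)n_k}$ gives $E[T^{(i)}T^{(j)}]=E[(RT)^{(i)}(LT)^{(j)}]$. Therefore

$$\|JT\|^2\le\|T\|^2+(B-1)\|LT\|\,\|RT\|.\tag{19}$$

The two cases in the definition of $\Pi$ are symmetric, so suppose that $\beta\le\alpha$. Let

$$\eta=\beta/\alpha,\qquad Y'=Y-\eta RY,\qquad Y''=Y'-LY'=\Pi Y,$$

and let $x=\|RY\|$ and $y=\|LY'\|$. Since $R$ and $L$ are orthogonal projections,

$$\begin{aligned}\|s-Y'\|^2&=\|s-Y\|^2+2\eta\langle Rs,RY\rangle-\eta(2-\eta)x^2\le\|s-Y\|^2+2\beta x-\eta x^2,\\ \|s-Y''\|^2&\le\|s-Y'\|^2+2\beta y-y^2.\end{aligned}$$

Further, $\|L(s-Y'')\|=\beta$ and $\|R(s-Y'')\|\le\alpha+x+y$. By (19),

$$\|J(s-Y'')\|^2-\|s-Y\|^2\le(B-1)\alpha\beta+[(B+1)\beta x-\eta x^2]+[(B+1)\beta y-y^2].$$

If $\beta=0$, the right side is at most $0$. Otherwise, maximizing over $x$ and $y$ shows that each bracket is at most $(B+1)^2\alpha\beta/4$. Since $B-1+(B+1)^2/2\le B^2$, the lemma follows. □

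PROOF OF LEMMA 5. Call $T\in\mathcal H_k$ *centered at level $k$* if $L_kT=0$ or $R_kT=0$. The $T^{(j)}$ are then martingale differences in one order or the other. For bounded $T$, this implies that $(J_kT)^2-A_{k,B}(T^2)$ is centered at level $k+1$, and that

$$\|A_{k,N}T\|=\frac{\|T\|}{\sqrt N},\qquad \|J_kT\|_4^2\le9\,\|A_{k,B}(T^2)\|.\tag{20}$$

The second relation is Burkholder's inequality [2], by which the $L^4$ norm of a martingale is at most three times that of its square function.

Each $Y_k$ is bounded, and $\Pi_kY_k$ is centered at level $k$. Let

$$G_m=Y_m^2,\qquad G_{k+1}=A_{k,B}[(\Pi_kY_k)^2],\qquad q_k=\|G_k\|.$$

Then $\|Y_k\|_4^2\le9q_k$, and $Y_k^2-G_k$ is centered at level $k$ with norm at most $10q_k$.

If $P$ is $L_k$ or $R_k$ and $0\le\eta\le1$, then

$$(Y-\eta PY)^2=Y^2-2\eta\,(PY)(Y-PY)-\eta(2-\eta)(PY)^2.\tag{21}$$

The middle term on the right is centered and has norm at most $4\|Y\|_4^2$. The last term can only decrease the square. Also, $\|Y-\eta PY\|_4\le2\|Y\|_4$. Two applications of (21) give

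$$(\Pi_kY_k)^2=G_k+\zeta_k-\psi_k,$$

where $\psi_k\ge0$ and $\zeta_k$ is a sum of three variables, each centered at level $k$. Their norms add to at most $10q_k+(4+16)\cdot9q_k=190q_k$. By (20), $\|A_{k,N}\zeta_k\|\le190q_k/\sqrt N$. Since $A_{k+1,N}A_{k,B}=A_{k,NB}$, iteration yields

$$G_K=A_{m,B^{K-m}}G_m+\sum_{k=m}^{K-1}A_{k,B^{K-k}}\zeta_k-\sum_{k=m}^{K-1}A_{k,B^{K-k}}\psi_k.\tag{22}$$

Both $G_K$ and the last sum are nonnegative, so that sum may be discarded in bounding $\|G_K\|$. Thus

$$q_K\le q_m+190\sum_{k=m}^{K-1}512^{-(K-k)}q_k.$$

As $380/511<1$, induction gives $q_K\le2q_m$. So $\|Y_K\|_4^2\le18q_m$ for all $K$, which proves the first assertion and the uniform integrability.

Taking expectations in (22) shows that $\sum_kE(\psi_k)\le E(G_m)$. Let $\mathcal I_k$ be the invariant $\sigma$-field of $\theta^{n_k}$, and let

$$\Lambda=E(G_m|\mathcal I_m)-\sum_{k=m}^\infty E(\psi_k|\mathcal I_k).$$

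By the $L^1$ ergodic theorem and the summability of $E(\psi_k)$,

$$A_{m,NB^{K-m}}G_m-\sum_{k=m}^{K-1}A_{k,NB^{K-k}}\psi_k\to\Lambda$$

in $L^1$ as $K\to\infty$, for each $N$. By (22), $A_{K,N}(Y_K^2)$ differs from the left side by

$$A_{K,N}(Y_K^2-G_K)+\sum_{k=m}^{K-1}A_{k,NB^{K-k}}\zeta_k,$$

whose norm is at most $21q_m/\sqrt N$. This proves (18). □

## 5. The fractional Poisson equation.

The operator $\sqrt{I-Q}$ is defined by the power series of $\sqrt{1-z}$, whose coefficients are absolutely summable. Condition (7) says that the forward and backward fractional Poisson equations, $g=\sqrt{I-Q}\,h=\sqrt{I-Q^*}\,h^*$, both have solutions. In [20] this situation is treated for normal operators and for co-isometries. No assumption on $Q$ is needed here.

COROLLARY 2. *If $g\in L_0^2(\pi)$ satisfies any one of (6), (7) and (8), then $g$ admits a free approximation and the CCLT holds.*

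PROOF. Condition (6) implies $g\in\mathcal C$, and it implies (2) by Lemma 1 with $u_n=v_n=\|V_ng\|$. So Theorem 2 applies.

That (7) and (8) each imply (6) is known; see [14], Section 2, and its references. For (8) this is Hardy's inequality. For (7), note that $|1-e^{inu}|\le\min(2,n|u|)$, so that

$$\sum_{n=1}^\infty\frac{|1-e^{inu}|^2}{n^2}\le C|1-e^{iu}|,\qquad|u|\le\pi.\tag{23}$$

If $g=\sqrt{I-Q}\,h$ and $\nu$ is the spectral measure of $h$ for a unitary dilation of $Q$, then

$$\|V_ng\|^2\le\int_{u\ne0}\frac{|1-e^{inu}|^2}{|1-e^{iu}|}\,\nu(du).$$

Hence $\sum n^{-2}\|V_ng\|^2\le C\|h\|^2$. The same argument applies to $Q^*$. □

By (1), the finite dimensional distributions of $S_{\lfloor nt\rfloor}/\sqrt n$ converge to those of a Brownian motion with variance $\kappa^2$. This cannot be strengthened to the functional central limit theorem, even under (6).

EXAMPLE 1. For finitely supported $\varphi$ on $\mathbb Z$, let

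$$\mathcal E(\varphi)=\sum_{n\ge1}n^{-2}\sum_t[\varphi(t+n)-\varphi(t)]^2.$$

The function $\varphi(t)=p^{-1}\sum_{l=1}^p(1-2^{-l}|t|)^+$ has maximum $1$. Its Fourier transform is an average of Fejér kernels and is at most $Cp^{-1}\min(2^p,1/|u|)$. So $\mathcal E(\varphi)\le C/p$ by (23). After translation, there are nonnegative $\varphi_i$, $i\ge1$, supported in $\{0,\ldots,m_i\}$, with maximum $1$ and $\mathcal E(\varphi_i)\le2^{-i}$.

Let $N_i=2m_i+2i$. Let $\xi_{i,t}$ be independent, equal to $\pm\sqrt{N_i}$ with probability $1/(2N_i)$ each and to $0$ otherwise. Let $W_t=(\xi_{i,s}:i\ge1,s\le t)$ and

$$T_{i,t}=\sum_s\varphi_i(s)\xi_{i,t-s},\qquad g(W_t)=\sum_{i\ge1}(T_{i,t}-T_{i,t-1}).$$

Then $\sum n^{-2}\|S_n\|^2=\sum_i\mathcal E(\varphi_i)\le1$, so (6) holds and $\kappa=0$.

With probability at least $1/16$, exactly one $\xi_{i,t}$ with $-m_i\le t\le N_i$ is nonzero, and its index lies in $[1,N_i-m_i]$. On this event $|T_{i,t}-T_{i,0}|=\sqrt{N_i}$ for some $1\le t\le N_i$. The other components are independent of this one and symmetric, so

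$$P\Big[\max_{t\le N_i}|S_t|\ge\sqrt{N_i}\Big]\ge\frac1{32}$$

for every $i$. Since $\kappa=0$, the functional central limit theorem fails.

## 6. Sharpness for autoregressive processes.

Peligrad and Utev [15] and Volný [18] showed that the condition of [11] is sharp among conditions on $\|V_ng\|$ alone. Consider now the pair of bounds

$$\|V_n^*g\|=O[\sqrt n\,a(n)],\qquad \|V_ng\|=O[\sqrt n\,b(n)],\tag{24}$$

where $a$ and $b$ are positive, bounded and slowly varying. The examples below superpose geometric time scales, as in [18], and use a slowly turning vector of coefficients, as in Example 6 of [20]. The state of the chain records only one autoregression for each scale, which keeps $V_n^*g$ small.

Two facts from [20] are used, Lemma 1 (which builds on [19]) and Proposition 1. Let

$$\bar H_n=\frac1n\sum_{i=1}^n[V_ig(W_1)-QV_ig(W_0)].$$

If (2) holds, then $\|S_n\|/\sqrt n=\|\bar H_n\|+o(1)$, and there is an adapted approximation iff $\bar H_n$ converges in $L^2$.

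For $k\ge0$, let $\lambda_k=1/n_k$, $r_k=1-\lambda_k$ and $c_k=\sqrt{1-r_k^2}$, so that $\lambda_k\le c_k^2\le2\lambda_k$. Let $e_k$ be unit vectors in $\mathbb R^2$, let $\xi_t$ be i.i.d. standard normal vectors in $\mathbb R^2$, and let $U_{k,t}$ be the stationary solution of

$$U_{k,t}=r_kU_{k,t-1}+c_k\,e_k\cdot\xi_t.$$

Then $W_t=(U_{k,t}:k\ge0)$ is a stationary, ergodic, Gaussian Markov chain. Its coordinate functions $u_k$ satisfy

$$Qu_k=r_ku_k,\qquad\langle u_j,u_k\rangle=\frac{c_jc_k\,e_j\cdot e_k}{1-r_jr_k}.$$

Here $\|u_k\|=1$ and $|\langle u_j,u_k\rangle|\le2B^{-|j-k|/2}$, so the Gram matrix lies between $\frac12I$ and $\frac32I$. Let $\mathcal K$ be the closed span of the $u_k$. Then $h\mapsto(\langle h,u_j\rangle)_j$ maps $\mathcal K$ onto $\ell^2$, and

$$\|h\|^2\le2\sum_j\langle h,u_j\rangle^2,\qquad h\in\mathcal K.\tag{25}$$

Also $Q^*\mathcal K\subseteq\mathcal K$, because Gaussian regression is linear.

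Given $\varepsilon_0=1$ and $0\le\varepsilon_k\to0$, let

$$g=\sum_{k=0}^\infty\frac{\varepsilon_k\lambda_k}{c_k}u_k,\qquad x_j=\sum_{k=0}^j\varepsilon_ke_k,\qquad y_j=\frac{\langle g,u_j\rangle}{c_j},$$

with $x_{-1}=0$, and let $w_{n,k}=\min(n/n_k,n_k/n)^{1/2}$.

LEMMA 6. *With $\bar\varepsilon_j=\sum_kB^{-|j-k|}\varepsilon_k$,*

$$\|V_ng\|\le\sqrt n\sum_kw_{n,k}\varepsilon_k,\qquad\|V_n^*g\|\le2\sqrt n\sum_kw_{n,k}|y_k|,$$

$$|y_j-x_{j-1}\cdot e_j|\le\bar\varepsilon_j,\qquad\|\bar H_{n_j}-x_j\cdot\xi_1\|\le\bar\varepsilon_j.$$

*Consequently (2) holds, $\|S_{n_j}\|/\sqrt{n_j}=|x_j|+o(1)$, and there is no adapted approximation unless $x_j$ converges.*

PROOF. We have

$$V_ng=\sum_k\frac{\varepsilon_k(1-r_k^n)}{c_k}u_k,\qquad\langle V_n^*g,u_k\rangle=\frac{(1-r_k^n)c_k}{\lambda_k}y_k.$$

The first two bounds follow from $1-r_k^n\le\min(1,n\lambda_k)$ and (25). Next,

$$y_j=\sum_k\frac{\lambda_k}{1-r_jr_k}\,\varepsilon_k\,e_k\cdot e_j,\qquad\bar H_{n_j}=\sum_k\Big(1-\frac1{n_j}\sum_{i=1}^{n_j}r_k^i\Big)\varepsilon_k\,e_k\cdot\xi_1.$$

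Since $\max(\lambda_j,\lambda_k)\le1-r_jr_k\le\lambda_j+\lambda_k$, the fraction in the first sum is within $B^{-|j-k|}$ of $\mathbf 1_{\{k<j\}}$. The factor in parentheses lies in $[0,1]$, is at most $n_j\lambda_k$, and is at least $1-1/(n_j\lambda_k)$. So it is within $B^{-|j-k|}$ of $\mathbf 1_{\{k\le j\}}$. This gives the other two bounds. The consequences follow from $\varepsilon_k\to0$ and the facts quoted from [20]. □

THEOREM 3. *Let $a$ and $b$ be positive, bounded and slowly varying.*

(i) *The bounds (24) imply the existence of a free approximation, for every chain and every $g$, iff $\sum a(n)b(n)/n<\infty$. If the series diverges, there is an example satisfying (2), (24) and $\|g\|_+<\infty$ in which $S_n/\sqrt n$ has no limiting distribution.*

(ii) *If $\sum b(n)/n=\infty$, there is an example satisfying (2), and (24) with $a=b$, that has no adapted approximation. If also $\sum b(n)^2/n<\infty$, then this example satisfies (6) and (7).*

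PROOF. Assume $a,b\le1$, and write $a_k=a(n_k)$ and $b_k=b(n_k)$. Potter's bound ([1], Theorem 1.5.6) gives $b(m)/b(n)\le C\max(m/n,n/m)^{1/4}$ for positive integers $m$ and $n$. Hence

$$\sum_kw_{n,k}b_k\le Cb(n),\qquad\sum_kB^{-|j-k|}b_k\le Cb_j,\tag{26}$$

and similarly for $a$. For the same reason, the three series in the theorem converge iff $\sum a_kb_k$, $\sum b_k$ and $\sum b_k^2$ do, respectively.

(i) If the series converges, then $g\in\mathcal C$ and Theorem 2 applies. Suppose that it diverges. Reversing time interchanges $Q$ and $Q^*$ and preserves the law of $S_n$. So we may assume that $\sum_{k\in I}a_kb_k=\infty$, where $I=\{k\ge1:b_k\le a_k\}$, provided the example satisfies (2) in both directions of time.

Choose $0<\omega_k\le1/4$ with $\omega_k\to0$ and $\sum_{k\in I}\omega_k^2a_kb_k=\infty$. For $k\ge1$, let $\varepsilon_k=\omega_kb_k\mathbf 1_I(k)$, and choose $e_k$ recursively so that

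$$x_{k-1}\cdot e_k=-\tfrac12\varepsilon_k\pm\omega_ka_k.$$

Then $|x_k|^2=|x_{k-1}|^2\pm2\omega_ka_k\varepsilon_k$. Starting from $|x_0|=1$, use the plus sign until $|x_k|^2\ge2$, then the minus sign until $|x_k|^2\le1$, and so on. The steps are at most $1/8$, so $7/8\le|x_k|^2\le17/8$. The prescribed inner product is at most $3/8$ in absolute value, so $e_k$ can always be chosen. The steps have an infinite sum, so the sign changes infinitely often.

By Lemma 6 and (26), $|y_k|\le Ca_k$ and $y_k\to0$. Thus (24) holds, and both norms there are $o(\sqrt n)$. The ratio $E(S_{n_j}^2)/n_j$ is bounded and does not converge. Expanding $n$ in base $B$ shows that $\|g\|_+<\infty$. Since $S_n$ is normal, $S_n/\sqrt n$ has no limiting distribution.

(ii) Choose $0<\varepsilon_k\le b_k$, $k\ge1$, with $\varepsilon_k\to0$ and $\sum\varepsilon_k=\infty$. Let $x_k$ move counterclockwise around the unit circle along chords of length $\varepsilon_k$. This determines $e_k$, and $x_{k-1}\cdot e_k=-\varepsilon_k/2$. By Lemma 6 and (26), $|y_k|\le Cb_k$, and (24) holds with $a=b$. Since $x_k$ does not converge, there is no adapted approximation.

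If $\sum b_k^2<\infty$, then (6) is clear, and $\varepsilon_k$ and $y_k$ are square summable. So $h=\sum_k\varepsilon_k\lambda_k^{1/2}c_k^{-1}u_k$ converges, and $g=\sqrt{I-Q}\,h$. There is also an $h^*\in\mathcal K$ with $\langle h^*,u_j\rangle=\lambda_j^{-1/2}c_jy_j$ for all $j$. Then $\sqrt{I-Q^*}\,h^*$ belongs to $\mathcal K$ and has the same inner products with the $u_j$ as $g$ does. By (25), it equals $g$. □

Taking $b(n)=1/\log(n+2)$ in (ii) gives a function that satisfies (2), (5) and (7), but not (3). So (5) is strictly weaker than (3) even in the presence of (2), and "free" cannot be replaced by "adapted" in Theorem 2 or Corollary 2.
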